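\documentclass[10pt]{article}
\usepackage{palatino}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{titlesec}
\usepackage[small,it]{caption}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claima}{Claim~\ref{prop-avoids}.a}
\newtheorem*{claimb}{Claim~\ref{prop-avoids}.b}
\newenvironment{claimproof}[1]
  {\begin{trivlist}\item[\hspace{\labelsep}\textit{Proof of Claim~#1.}]}
  {\hfill$\diamond$\end{trivlist}}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\PEXP}{\mathord{\oplus}\mathsf{EXP}}

\titleformat{\section}{\large\sc}{\thesection.}{1em}{}
\title{\sc Inflations and Intractability: Two Patterns Suffice}
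\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the generating function of any finitely based permutation class is congruent, to any prescribed modulus, to a rational expression in the generating functions of three classes with two basis elements each. Hence, unless $\EXP=\PEXP$, some class defined by two forbidden patterns cannot be enumerated in polynomial time. With four patterns in place of two, the reduction is exact.
\end{abstract}

\section{Introduction}

A \emph{class} is a set of permutations which contains every subpermutation, or \emph{pattern}, of each of its members. The minimal permutations missing from a class form its \emph{basis}, and $\Av(B)$ denotes the class of permutations containing no member of $B$. To enumerate a class $\C$ is to find the number $|\C_n|$ of its members of each length $n$. A modest standard of success, due to Wilf~\cite{wilf}, is an algorithm which computes $|\C_n|$ in time polynomial in $n$. Such an algorithm is called a \emph{Wilfian formula}.

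Classes with two basis elements have long been the proving ground for enumerative methods. Albert, Atkinson, and Vatter~\cite{aav} enumerated three of those whose basis elements both have length four, the $2\times4$ classes, by means of inflations of geometric grid classes. The general theory behind their method is due to Albert, Ru\v{s}kuc, and Vatter~\cite{arv}. Every $2\times 4$ class is now known to have a Wilfian formula (see~\cite{containers,miner-pantone}), even though some of their generating functions satisfy no algebraic differential equation (see Wang and Zhong~\cite{wang-zhong} and the references there).

For large bases there is a negative result. In its statement, $\EXP$ is the class of problems decidable in exponential time and $\PEXP$ is the exponential time analogue of $\mathord{\oplus}\mathsf{P}$. These are believed to differ.

\begin{theorem}[Garrabrant and Pak~{\cite[Theorem 1.4]{gp}}, in the form stated in~\cite{pak}]\label{thm-gp}
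If $\EXP\neq\PEXP$, then there is a finitely based class $\C$ for which the parity of $|\C_n|$ cannot be computed in time polynomial in $n$.
\end{theorem}

Garrabrant and Pak write the rules of an automaton into the basis, which is therefore enormous. Even their example of a sequence which is not P-recursive is described by thousands of partial patterns, each standing for many permutations. This leaves open the possibility that all classes with small bases are tractable, and Pak~\cite[Open Problem 2.24]{pak} asks whether a single pattern can be hard. We do not settle his question, but we come within one pattern of doing so. We prove that:
\begin{itemize}
\item the enumeration of any finitely based class, to any fixed modulus, reduces to that of three classes with \emph{two} basis elements (Theorem~\ref{thm-two});
\item consequently, under the hypothesis of Theorem~\ref{thm-gp}, there are permutations $\alpha$ and $\beta$ such that $\Av(\alpha,\beta)$ has no Wilfian formula (Corollary~\ref{cor-hard}); and
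\item the exact enumeration of any finitely based class reduces to that of finitely many classes with at most \emph{four} basis elements (Theorem~\ref{thm-four}).
\end{itemize}
The two reductions are unconditional.

Our tool, like that of~\cite{aav}, is inflation. We identify a permutation with its plot. An \emph{interval} is a set of entries which is contiguous in both position and value, and a permutation of length at least four is \emph{simple} if its only intervals with more than one entry consist of the whole permutation. The \emph{inflation} $\sigma[\pi_1,\dots,\pi_k]$ is formed by replacing the $i$th entry of $\sigma$ by an interval, or \emph{block}, order isomorphic to $\pi_i$. The inflations of $12$ and $21$ are the \emph{sums} $\pi_1\oplus\pi_2$ and the \emph{skew sums} $\pi_1\ominus\pi_2$. We use the following standard facts.

\begin{lemma}[see Albert and Atkinson~\cite{aa}]\label{lem-intervals}
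Let $\pi$ be an inflation of a simple permutation.
\begin{enumerate}
\item[(i)] The simple permutation and the blocks are determined by $\pi$, and every interval of $\pi$ other than $\pi$ itself lies in one block. In particular, $\pi$ is neither a sum nor a skew sum.
\item[(ii)] If $\pi$ occurs as an interval of a larger permutation, then any other interval of that permutation contains it, is contained in it, or is disjoint from it.
\end{enumerate}
\end{lemma}

Part (ii) holds because two overlapping intervals would split $\pi$ into a sum or a skew sum. We also use, without further comment, the fact that the entries of a copy of $\gamma$ which fall inside an interval of the host permutation form an interval of $\gamma$.

The proof has two main steps. First we construct a pattern $\alpha$ and an arrangement $U$ of near-copies of $\alpha$ around a central point. In an $\alpha$-avoiding permutation, these near-copies impose a whole list of restrictions on whatever lies at the centre. Second, we must deal with the fact that almost nothing is known about the remainder of an $\alpha$-avoiding permutation, which may contain any number of copies of $U$. We do not try to control it. Instead we change the weight of the centres by a multiple of an integer $M$. Modulo $M^2$ the effect of this change is linear, and the unknown factor cancels from a quotient.

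Some of the ingredients have precedents. Garrabrant and Pak~\cite{gp} use simple permutations as letters, forbid these letters from being sliced, and remove unwanted permutations by working modulo $2$. Configurations in which an interval cannot be cut without creating a given pattern are the witnesses of Albert, Atkinson, Homberger, and Pantone~\cite{deflatability}, and near-copies of a pattern play a similar role in saturation problems for matrices~\cite{berendsohn}.

All generating functions below count nonempty permutations by length. To exclude trivialities, a \emph{finitely based} class will always contain the permutation $1$ and have a nonempty basis.

\section{Markers and Labels}\label{sec-markers}

Throughout this section and the next two, we fix an integer $M\ge1$ and three finitely based classes $\C^0$, $\C^1$, and $\C^2$, with generating functions $f_0$, $f_1$, and $f_2$. We also fix an integer $\ell\ge24$ which is at least the length of every basis element of these classes and which satisfies
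\begin{equation}\label{eq-ell}
\ell!>(4\cdot57^2)^\ell .
\end{equation}

As $t\to\infty$, the proportion of permutations of length $t$ which are simple tends to $e^{-2}$, by Albert, Atkinson, and Klazar~\cite{aak}, while the proportion which contain every permutation of length $\ell$ tends to $1$. We may therefore choose $t\ge\ell+5M+12$ and four distinct simple permutations
\[
\tau_0,\ \tau_1,\ \tau_2,\ \tau_3
\]
of length $t$, each containing every permutation of length $\ell$. We call these the \emph{markers}. Each marker contains a basis element of each $\C^i$, so no member of any $\C^i$ contains a marker.

In each of $\tau_0$, $\tau_1$, and $\tau_2$, choose $M$ \emph{special} entries. We require that none of them is the first, last, least, or greatest entry, and that no two of them are adjacent in position or in value. Since $t\ge5M+4$, they can be chosen greedily.

For $i\in\{0,1,2\}$, let $\R_i$ consist of $\tau_i$ and all permutations obtained from it by inflating one special entry by a member of $\C^i$. By Lemma~\ref{lem-intervals}(i), these three sets are disjoint and $\R_i$ has the generating function
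\begin{equation}\label{eq-ri}
r_i=x^t+Mx^{t-1}(f_i-x).
\end{equation}
We write $\R=\R_0\cup\R_1\cup\R_2$ and $r=r_0+r_1+r_2$.

Next we list the ways in which a marker could fail to extend to a member of $\R$. The horizontal and vertical lines through the entries of $\tau_i$ divide the plane into \emph{cells}. Four of these are \emph{corner cells}, lying outside both the horizontal and the vertical range of $\tau_i$, and each entry touches four cells. An \emph{obstruction} is a permutation obtained from $\tau_i$, for some $i\in\{0,1,2\}$, in one of the following ways:
\begin{itemize}
\item[(O1)] by adding an entry in a cell which is not a corner cell and does not touch a special entry;
\item[(O2)] by inflating a special entry by a basis element of $\C^i$; or
\item[(O3)] by inflating two special entries by permutations of length two.
\end{itemize}
The obstructions which are minimal under containment are called \emph{labels}, and we list them as $\lambda_1,\dots,\lambda_m$. They form an antichain, and a permutation which avoids the labels avoids every obstruction. Inflating a non-special entry of $\tau_0$ by $12$ gives an obstruction of the least possible length, so $m\ge t-M\ge12$.

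We call a permutation \emph{heavy} if it is a label or is $\tau_3$.

\begin{lemma}\label{lem-heavy}
Every heavy permutation has length at least $t$ and less than $2t$. It is an inflation, by blocks of length at most $\ell$, of a simple permutation which contains a marker.
\end{lemma}

\begin{proof}
Only type (O1) needs comment. Suppose that such a permutation has an interval $J$ with at least two entries, other than the whole permutation. Then $J$ meets the simple permutation $\tau_i$ in all of its entries or in just one. In the first case the added entry lies in a corner cell, which is not allowed. In the second, the permutation is $\tau_i$ with one entry inflated by a block of length two.
\end{proof}

\begin{lemma}\label{lem-members}
A member of $\R$ contains every permutation of length at most $\ell$, and contains no heavy permutation.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $\rho\in\R_i$. A copy of a marker in $\rho$ cannot lie within one block, because the blocks belong to $\C^i$. Since markers are simple and have length $t$, the copy takes exactly one entry from each block. Thus it is a copy of $\tau_i$, and each of its entries lies in the corresponding block of $\rho$. This excludes $\tau_3$, along with the obstructions made from markers other than $\tau_i$.

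Relative to such a copy of $\tau_i$, every further entry of $\rho$ lies in a cell touching a special entry, which excludes (O1). In a copy of an obstruction of type (O2) or (O3), every choice of one entry from each block is a copy of $\tau_i$. Each block of the obstruction therefore lies in the corresponding block of $\rho$. This is impossible, as the blocks of $\rho$ lie in $\C^i$ and at most one of them has more than one entry.
\end{proof}

\section{One Pattern in Place of Many}\label{sec-frames}

We now combine the labels into a single pattern $\alpha$. Let $N$ be the even member of $\{m+4,m+5\}$, so that $N\ge16$, and begin with the parallel alternation
\[
\omega=2\;4\;\cdots\;N\;1\;3\;\cdots\;(N-1).
\]
Inflate $m$ of the entries with values in $[3,N-2]$ by the labels $\lambda_1,\dots,\lambda_m$, and inflate the remaining four or five entries by $\tau_3$. In particular, the first, last, least, and greatest entries of $\omega$ are inflated by $\tau_3$. We refer to these $N$ blocks as the heavy blocks.

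Of the $N-1$ gaps between horizontally consecutive heavy blocks, at most ten border a copy of $\tau_3$, and the same is true vertically. So we can choose four cells, in distinct columns and distinct rows, such that the column and the row of each lie between two consecutive labels. Place a pair of entries forming a $12$ in each of these cells. Finally, add four \emph{pins}, one for each pair:
\begin{itemize}
\item the \emph{west} pin lies to the left of all other entries, and separates its pair by value;
\item the \emph{east} pin lies to the right of all other entries, and separates its pair by value;
\item the \emph{north} pin lies above all other entries, and separates its pair by position; and
\item the \emph{south} pin lies below all other entries, and separates its pair by position.
\end{itemize}
The result is $\alpha$. It consists of the heavy blocks and twelve further entries.

A \emph{frame} is obtained from $\alpha$ by deleting either one label, or one pin together with its pair. The place formerly occupied by the label or the pair is the \emph{hole} of the frame. Every entry of a frame lies to the left or right of the hole, and above or below it. There are heavy blocks on all four sides of the hole. There are $K=m+4$ frames, which we number as follows:
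\[
\underbrace{\text{west},\ \text{east}}_{1,\ 2},\qquad
\underbrace{\lambda_1,\ \dots,\ \lambda_m}_{3,\ \dots,\ K-2},\qquad
\underbrace{\text{north},\ \text{south}}_{K-1,\ K}.
\]
We call frames $3,\dots,K-2$ the \emph{label frames}.

Draw all the frames in one plane, with their holes at the origin. Precisely, put $\varepsilon=1/(3|\alpha|)$. If the entry of $\alpha$ with position $p$ and value $v$ belongs to frame $k$, then that frame has a point at
\[
\bigl(\pm k+\varepsilon p,\ \pm(K+1-k)+\varepsilon v\bigr),
\]
where the signs record on which sides of the hole the entry lies. Each frame retains its pattern, and its heavy blocks remain intervals. As $k$ increases, the frames become wider and flatter, as in Figure~\ref{fig-frames}. For a nonempty permutation $\rho$, let $U[\rho]$ denote the permutation formed by the frames together with a tiny copy of $\rho$ at the origin, which we call the \emph{centre}. Let $u$ denote the total number of entries in the frames.

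\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.36]
\foreach \k in {1,...,7}{
  \pgfmathsetmacro{\h}{8-\k}
  \draw[gray] (-\k,-\h) rectangle (\k,\h);
  \foreach \sx in {-1,1}{\foreach \sy in {-1,1}{\fill (\sx*\k,\sy*\h) circle (0.2);}}
  \node[above right] at (\k,\h) {\scriptsize $\k$};
}
\fill (-0.25,-0.25) rectangle (0.25,0.25);
\end{tikzpicture}
\end{center}
\caption{The layout of $U[\rho]$, drawn for $K=7$. Each frame is gathered at the corners of its box, and the square is the centre.}
\label{fig-frames}
\end{figure}

The \emph{box} of a frame is the open rectangle around the centre bounded by the nearest entries of that frame on the left, right, top, and bottom. The box of frame $k$ contains no entry of any frame, since later frames are too wide and earlier frames are too tall.

The frames between them contain many copies of every part of $\alpha$, so we must first check that these copies cannot be assembled.

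\begin{proposition}\label{prop-avoids}
For every $\rho\in\R$, the permutation $U[\rho]$ avoids $\alpha$.
\end{proposition}

\begin{proof}
Suppose to the contrary that $\alpha$ is embedded in $U[\rho]$.

\begin{claima}
The heavy blocks of $\alpha$ are mapped into distinct heavy blocks of the frames.
\end{claima}

\begin{claimproof}{\ref{prop-avoids}.a}
Let $\Sigma$ be obtained from $U[\rho]$ by contracting the centre and every heavy block to a point. After this contraction each frame is a union of $14$ increasing subsequences: two from $\omega$, and one for each of the other twelve entries. Within a quadrant, the pieces of the different frames are arranged as a sum or as a skew sum. A sum or skew sum of increasing permutations avoids $132$. Hence $\Sigma$ can be partitioned into $4\cdot14+1=57$ subsequences which avoid $132$.

A permutation of length $\ell$ with such a partition is determined by the assignment of its positions to the parts, the assignment of its values to the parts, and the patterns of the parts. There are at most $4^j$ permutations of length $j$ avoiding $132$, so there are at most $57^{2\ell}4^\ell$ possibilities. By~\eqref{eq-ell}, $\Sigma$ omits some permutation of length $\ell$, and so it contains no marker.

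Now let $H$ be a heavy block of $\alpha$, and view $U[\rho]$ as an inflation of $\Sigma$. If the image of $H$ did not lie in one block of $U[\rho]$, then by Lemma~\ref{lem-intervals}(i) the simple permutation underlying $H$ would be contained in $\Sigma$. This is impossible by Lemma~\ref{lem-heavy}. So the image lies in one block. By Lemma~\ref{lem-members} this block is not the centre, so it is a heavy block of a frame. Finally, the bounds on lengths in Lemma~\ref{lem-heavy} show that two heavy blocks cannot fit inside one.
\end{claimproof}

\begin{claimb}
All the labels of $\alpha$ are mapped into the same frame.
\end{claimb}

\begin{claimproof}{\ref{prop-avoids}.b}
By the previous claim, each entry of $\omega$ is assigned to a frame. For an integer $k$, let $S$ be the set of entries assigned to frames $1,\dots,k$, and let $T$ be the set of remaining entries. The images of the entries in $S$ are precisely those in a certain vertical strip about the origin, and the images of the entries in $T$ are precisely those in a certain horizontal strip. Therefore $S$ is contiguous in position and $T$ is contiguous in value.

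If the claim fails, then for some $k$ both $S$ and $T$ contain a value in $[3,N-2]$. As $T$ is contiguous in value, $S$ contains both $1$ and $2$, or both $N-1$ and $N$. As $S$ is contiguous in position, it contains all the even values in the first case and all the odd values in the second. In either case $T$ consists of a single value, which lies in $[3,N-2]$. But then $S$ contains both the first and the last entry of $\omega$, and hence every entry, a contradiction.
\end{claimproof}

Let $k$ be the frame given by Claim~\ref{prop-avoids}.b. The labels form an antichain and are longer than $\tau_3$, so each label of $\alpha$ must be mapped onto its own copy in frame $k$. Thus frame $k$ has all of the labels, and what it lacks is a pin and its pair.

In $\alpha$, this pair lies between two consecutive labels horizontally and two consecutive labels vertically. The copies of these labels bound the box of frame $k$, so the pair is mapped into that box, and hence into the centre. The centre is an interval and the pin separates the pair, so the pin is mapped into the centre as well. However, in $\alpha$ the pin lies beyond one of the labels which bound the box. This contradiction completes the proof.
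\end{proof}

The purpose of the frames is explained by the next result. The label frames restrict the entries near the centre, and the other four frames prevent distant entries from slicing it.

\begin{proposition}\label{prop-protects}
Suppose that $\pi$ avoids $\alpha$ and contains a copy of $U[\tau_i]$, where $i\in\{0,1,2\}$. Let $J$ consist of the centre of this copy together with all entries of $\pi$ which do not lie in its corner cells. Then $J$ is an interval of $\pi$, and its pattern belongs to $\R_i$.
\end{proposition}

\begin{proof}
Each frame of the given copy determines a box in $\pi$. Let $W$ be the intersection of the boxes of the label frames. A copy of $\lambda_j$ in $W$ would complete the corresponding frame to a copy of $\alpha$. The entries in $W$ therefore avoid every obstruction.

We show that $J\subseteq W$. This is clear for the centre, so let $z$ be another entry of $J$, and suppose that $z$ lies outside the box of some label frame. The entry $z$ lies within the vertical range or the horizontal range of the centre.

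In the first case, $z$ is to the left or to the right of the box, say to the right. Since the east frame is narrower than every label frame, $z$ lies to the right of all of its entries. The height of $z$ splits $\tau_i$ into a lower and an upper part. As $\tau_i$ is not a skew sum, some entry of the lower part precedes some entry of the upper part. These two entries, the entry $z$, and the east frame together form a copy of $\alpha$, a contradiction. If $z$ is to the left we use the west frame instead. The second case is the same with rows and columns interchanged, since the north and south frames are flatter than every label frame.

It follows that $J$ avoids every obstruction. By (O1), each entry of $J$ outside the centre lies in a cell touching a special entry. No two special entries are adjacent in position or in value, so $J$ is obtained from $\tau_i$ by inflating special entries. By (O3) at most one of them is inflated nontrivially, and by (O2) its block lies in $\C^i$. Thus the pattern of $J$ lies in $\R_i$. Finally, no special entry is first, last, least, or greatest, so $J$ has the same ranges as the centre. All other entries of $\pi$ lie in corner cells, and so $J$ is an interval.
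\end{proof}

\section{Exchanging Marked Intervals}\label{sec-exchange}

Call an interval of a permutation \emph{marked} if its pattern lies in $\R$. Two distinct marked intervals are disjoint. Indeed, by Lemma~\ref{lem-intervals} one of them would otherwise lie in a block of the other, and these blocks contain no marker. The \emph{reduction} of $\pi$ is obtained by contracting each marked interval to a single entry, which we also call marked.

An \emph{exchange} replaces the marked intervals of $\pi$ by arbitrary members of $\R$. It does not alter the reduction. For if it created a further marked interval, that interval would be disjoint from the replaced ones, and so would already have been a marked interval of $\pi$.

A marked interval $J$ of $\pi$ is a \emph{site} if $\pi$ contains a copy of $U[1]$ whose centre lies in $J$ and whose frames lie outside $J$.

\begin{lemma}\label{lem-exchange}
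An exchange affects neither whether a permutation contains $\alpha$, nor which of its marked intervals are sites.
\end{lemma}

\begin{proof}
We first observe that the following have length at most $\ell$:
\begin{itemize}
\item every interval of $\alpha$ which contains no heavy block, and
\item every interval of $U[1]$ which contains neither a heavy block nor the centre.
\end{itemize}
By Lemmas~\ref{lem-intervals} and~\ref{lem-heavy}, such an interval either lies in a block, of length at most $\ell$, of some heavy block, or is disjoint from all heavy blocks. In the latter case, an interval of $\alpha$ has at most $12$ entries. An interval of $U[1]$ occupies consecutive positions on one side of the centre, and every frame has a heavy block on that side. So it meets at most two frames and has at most $24$ entries.

Now consider a copy of $\alpha$. Its entries in any one marked interval form an interval of $\alpha$, which by Lemma~\ref{lem-members} contains no heavy block. This interval has length at most $\ell$, so its pattern occurs in every member of $\R$. Hence a copy of $\alpha$ survives any exchange. The same argument applies to a copy of $U[1]$ which shows that $J$ is a site. Exchanges can be reversed, so the lemma follows.
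\end{proof}

For $\sigma\in\R_i$, let $e_\sigma$ denote the generating function of the members of $\R_i$ which contain $\sigma$. Note that $e_{\tau_i}=r_i$.

Let $\A$ be a subclass of $\Av(\alpha)$ which is closed under exchanges and contains $U[\tau_0]$. By Proposition~\ref{prop-avoids} and Lemma~\ref{lem-exchange}, $\Av(\alpha)$ itself is such a class. For a reduction $\theta$ of a member of $\A$, let $a$ be the number of its unmarked entries, $b$ the number of its marked entries which are not sites, and $c$ the number of its sites. Define
\[
H_\A(z)=\sum_\theta x^{a}\,r^{b}\,z^{c}\in\ZZ[[x,z]],
\]
where each reduction is counted once. The following is all that we shall know about this series.

\begin{proposition}\label{prop-count}
Let $\A$ be as above.
\begin{enumerate}
\item[(i)] For every $\sigma\in\R$, the members of $\A$ which avoid $U[\sigma]$ have the generating function $H_\A(r-e_\sigma)$.
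\item[(ii)] One reduction has $(a,b,c)=(u,0,1)$. Every other reduction with $c\ge1$ satisfies $a+t(b+c)>u+t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma\in\R_i$ and $\pi\in\A$. We claim that $\pi$ contains $U[\sigma]$ if and only if it has a site which lies in $\R_i$ and contains $\sigma$. Such a site clearly gives a copy of $U[\sigma]$. Conversely, a copy of $U[\sigma]$ includes a copy of $U[\tau_i]$ with the same frames, to which we apply Proposition~\ref{prop-protects}. The resulting marked interval $J$ contains the copy of $\sigma$. It misses the frames, because they lie in corner cells. So $J$ is the required site.

Each member of $\A$ arises uniquely from its reduction by choosing a member of $\R$ for each marked entry, and every such choice is permitted. To avoid $U[\sigma]$ we must exclude, at each site, exactly the choices counted by $e_\sigma$. This proves (i).

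For (ii), the centre is the only marked interval of $U[\tau_0]$. Any other would be an interval of $U[1]$ containing neither a heavy block nor the centre, and we saw in the proof of Lemma~\ref{lem-exchange} that these have length at most $\ell<t$. So the reduction of $U[\tau_0]$ has $(a,b,c)=(u,0,1)$. Now take any reduction with $c\ge1$ and inflate all of its marked entries by $\tau_0$. The result has length $a+t(b+c)$ and contains $U[\tau_0]$. Either it is $U[\tau_0]$, or it is longer than $u+t$.
\end{proof}

\section{Case \#1: Avoiding Two Patterns}\label{sec-two}

Let $\C$ be a finitely based class with generating function $f$, and let $M\ge2$. We carry out the construction with
\[
\C^0=\Av(12,21),\qquad \C^1=\Av(21,123),\qquad \C^2=\C,
\]
so that $f_0=x$, $f_1=x+x^2$, and $f_2=f$. Put $\beta_i=U[\tau_i]$. This permutation avoids $\alpha$ and is longer than $\alpha$, so $\{\alpha,\beta_i\}$ is an antichain. Let $F_i$ be the generating function of $\Av(\alpha,\beta_i)$, and write $H$ for $H_{\Av(\alpha)}$. Proposition~\ref{prop-count}(i) gives
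\[
F_i=H(r-r_i).
\]

The three arguments of $H$ are congruent modulo $M$. Indeed, set $w=r-r_0$ and $d_i=r_i-r_0$. Then $r-r_i=w-d_i$, and by~\eqref{eq-ri},
\[
d_1=Mx^{t+1},\qquad d_2=Mx^{t-1}(f-x).
\]
For $i\in\{1,2\}$ we therefore have
\begin{equation}\label{eq-difference}
F_0-F_i=d_i\Delta_i,
\qquad\text{where}\qquad
\Delta_i=\sum_\theta x^{a}r^{b}\sum_{j=0}^{c-1}w^{j}(w-d_i)^{c-1-j}.
\end{equation}
We need two properties of the series $\Delta_i\in\ZZ[[x]]$.
\begin{itemize}
\item Since $M$ divides both $d_1$ and $d_2$, we have $\Delta_1\equiv\Delta_2\pmod M$.
\item The series $r$, $w$, and $w-d_i$ are all divisible by $x^t$, so the term of $\Delta_i$ indexed by $\theta$ is divisible by $x^{a+t(b+c-1)}$. By Proposition~\ref{prop-count}(ii), it follows that $\Delta_i\in x^u(1+x\ZZ[[x]])$.
\end{itemize}
Together these show that $\Delta_2/\Delta_1$ lies in $\ZZ[[x]]$ and is congruent to $1$ modulo $M$. On the other hand,~\eqref{eq-difference} gives
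\[
\frac{F_0-F_2}{F_0-F_1}=\frac{f-x}{x^2}\cdot\frac{\Delta_2}{\Delta_1}.
\]
We have proved our main result.

\begin{theorem}\label{thm-two}
Let $\C$ be a finitely based class with generating function $f$, and let $M\ge2$. There are permutations $\alpha$, $\beta_0$, $\beta_1$, and $\beta_2$ such that, if $F_i$ denotes the generating function of $\Av(\alpha,\beta_i)$, then $(F_0-F_2)/(F_0-F_1)$ is a power series with integer coefficients and
\[
f\equiv x+x^2\,\frac{F_0-F_2}{F_0-F_1}\pmod M .
\]
\end{theorem}

This congruence yields an algorithm. Suppose that we know the coefficients of the three series $F_i$ modulo $M^2$, up to length $n+u+t$. By~\eqref{eq-difference}, both $F_0-F_1$ and $F_0-F_2$ are divisible by $Mx^{u+t+1}$. After this factor is removed we know both series modulo $M$ up to the coefficient of $x^{n-1}$, and the first has constant term $1$. One division of power series over $\ZZ/M\ZZ$ then gives $|\C_n|$ modulo $M$, in time polynomial in $n$.

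Now take $M=2$, and let $\C$ be the class of Theorem~\ref{thm-gp}. If all three classes $\Av(\alpha,\beta_i)$ could be enumerated modulo $4$ in polynomial time, then so could $\C$ modulo $2$.

\begin{corollary}\label{cor-hard}
If $\EXP\neq\PEXP$, then there are permutations $\alpha$ and $\beta$ such that the number of permutations of length $n$ avoiding $\alpha$ and $\beta$ cannot be computed in time polynomial in $n$, even modulo $4$.
\end{corollary}

\section{Case \#2: Avoiding Four Patterns}\label{sec-four}

The modulus was needed above because a permutation may have any number of sites. Two further patterns bound this number. The series $H_\A$ then becomes a polynomial in $z$, which we can find by interpolation.

Again let $\C$ be a finitely based class with generating function $f$. This time we take $M=1$ and
\[
\C^0=\Av(12,21),\qquad \C^1=\Av(21),\qquad \C^2=\C .
\]
Choose a simple permutation $\gamma$ which lies in none of these classes. Any sufficiently long simple permutation containing a basis element of each will do, and these exist by the proportions quoted in Section~\ref{sec-markers}. Write $\gamma^{\oplus j}$ and $\gamma^{\ominus j}$ for the sum and the skew sum of $j$ copies of $\gamma$.

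We make two further demands of the construction. First, we take $\ell\ge|\gamma|$, so that every member of $\R$ contains $\gamma$. Second, we require the largest $j$ for which a marker contains $\gamma^{\oplus j}$ to be the same for all four markers, and likewise for $\gamma^{\ominus j}$. This is possible for large $t$, since there are at least $t!/10$ candidates for the markers and at most $(t+1)^2$ possible pairs of maxima. Put $L=u+t$ and
\[
\A=\Av(\alpha,\gamma^{\oplus L},\gamma^{\ominus L}).
\]

\begin{proposition}\label{prop-bounded}
The class $\A$ contains $U[\tau_0]$ and is closed under exchanges. Each of its members has at most $D=(L-1)^2$ marked intervals.
\end{proposition}

\begin{proof}
The permutation $U[\tau_0]$ avoids $\alpha$ by Proposition~\ref{prop-avoids}, and it is shorter than the other two patterns.

By Lemma~\ref{lem-intervals}, every nonempty interval of $\gamma^{\oplus j}$ is a single entry or has the form $\gamma^{\oplus h}$. The blocks of a member of $\R_i$ avoid $\gamma$, so a copy of $\gamma^{\oplus j}$ in such a member has at most one entry in each block. Hence a member of $\R_i$ contains $\gamma^{\oplus j}$ if and only if $\tau_i$ does. By our choice of markers, all members of $\R$ therefore contain the same intervals of $\gamma^{\oplus L}$, and so an exchange does not affect the containment of this pattern. The same holds for $\gamma^{\ominus L}$, and it holds for $\alpha$ by Lemma~\ref{lem-exchange}.

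If a permutation has more than $(L-1)^2$ marked intervals, then by the Erd\H{o}s--Szekeres theorem $L$ of them form an increasing or a decreasing sequence. Each contains $\gamma$, so the permutation does not lie in $\A$.
\end{proof}

It follows that $P(z)=H_\A(r-z)$ is a polynomial in $z$ of degree at most $D$, with coefficients in $\ZZ[[x]]$. For $1\le j\le D+1$, let $\sigma_j\in\R_1$ be obtained from $\tau_1$ by inflating its special entry by $12\cdots j$. Let $E_j$ be the generating function of the members of $\A$ which avoid $U[\sigma_j]$, and let $E_0$ be that of the members which avoid $U[\tau_2]$. Each of these classes has at most four basis elements. By Proposition~\ref{prop-count}(i),
\[
E_0=P\bigl(x^{t-1}f\bigr)
\qquad\text{and}\qquad
E_j=P\left(\frac{x^{t-1+j}}{1-x}\right)\quad\text{for }1\le j\le D+1.
\]
The last $D+1$ equations evaluate $P$ at distinct rational functions. Lagrange interpolation thus expresses each coefficient of $P$ as a fixed $\QQ(x)$-linear combination of $E_1,\dots,E_{D+1}$.

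It remains to solve the first equation for $f$. Proposition~\ref{prop-count}(ii) shows that
\[
P(0)-P(x^ty)=x^{u+t}\bigl(y+xQ(y)\bigr)
\]
for some polynomial $Q$ with coefficients in $\ZZ[[x]]$. In particular $P$ is not constant, and $y=f/x$ satisfies
\[
y=\frac{P(0)-E_0}{x^{u+t}}-xQ(y).
\]
This equation gives each coefficient of $y$ in terms of the earlier ones. To reach length $n$ we need only the first $n+O(1)$ coefficients of the series $E_j$, and polynomially many operations on integers with polynomially many digits. This gives our final result.

\begin{theorem}\label{thm-four}
Let $\C$ be a finitely based class with generating function $f$. There are finitely many classes, each with at most four basis elements, such that $f$ is algebraic over the field generated over $\QQ(x)$ by their generating functions. Moreover, $|\C_n|$ can be computed in polynomial time from their enumerations up to length $n+O(1)$.

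In particular, every finitely based class has a Wilfian formula if and only if every class with at most four basis elements has one.
\end{theorem}

\section{Conclusion}

The tractability of the $2\times4$ classes is therefore not explained by their having only two basis elements. Granted the hypothesis of Theorem~\ref{thm-gp}, no method can enumerate all classes with two basis elements in polynomial time. Our patterns are extremely long, and we have made no attempt to shorten them. It would be interesting to know whether one of the two can be short, say of length four or five. We also do not know whether the reduction of Theorem~\ref{thm-two} can be made exact, or which of its three classes is the hard one in Corollary~\ref{cor-hard}.

Pak's question about a single pattern remains open. In our argument the two patterns have different tasks. The first is held fixed and forces the centres of $U$ to be intervals, while the second is varied. If there is only one pattern, then varying it also alters the unknown series $H$, which no longer cancels. A further idea is needed to remove the second pattern.

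\end{document}
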